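\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{X-Tolerant Compaction Circuits from $6$-Even-Free Triple Packings of Quadratic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X-codes of constant weight three describe test response compactors that tolerate two unknown logic values (Xs) with the smallest useful fan-out.
Their error detection ability is governed by even configurations in triple packings.
Fujiwara and Colbourn showed that a $6$-even-free triple packing of order $v$ can have $\Omega(v^{1.8})$ triples, and the best bound to date is $v^2\exp(-O((\log v)^{2/3}))$.
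The maximum number of triples is shown here to be $\Theta(v^2)$.
An explicit construction over fields of characteristic two gives $(v^2-4)/16$ triples for infinitely many $v$.
The resulting X-codes have a compaction ratio of optimal order, and detect one error in the presence of two Xs, six errors in the presence of one X, and seven errors when there is no X.
A subpacking of quadratic size has no stopping set on nine or fewer points, which disproves a conjecture of Solymosi and Solymosi on small cores in hypergraphs.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{his} paper concerns the number of test response bits that can be compacted reliably when each bit may feed only three outputs of the compactor.
We begin with the setting in which the question arises.

In scan-based testing of an integrated circuit, observed responses are compared with simulated ones, and both are compacted to reduce the volume of data.
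Simulation leaves some bits undetermined, and these unknown logic values (Xs) can hide errors once bits are added together.
The X-compact technique \cite{MK} uses a linear compactor in which some error remains visible as long as the numbers of errors and Xs are small.
The matrix of such a compactor is an \emph{X-code} \cite{LM}.
The weight of a codeword is the fan-out of the corresponding input, which should be small for reasons of power and wiring \cite{WH}.

Fujiwara and Colbourn \cite{FC} related X-codes of weight three to triple packings that avoid small even configurations.
Steiner triple systems without Pasch configurations give X-codes with $m$ outputs and $m(m-1)/6$ inputs that detect five errors in the absence of Xs.
To detect more errors one needs a $6$-even-free packing, and for these they obtained $\Omega(m^{1.8})$ inputs by a probabilistic argument.
Subsequent work \cite{TF,KWG,KSW} has raised the lower bound to $m^{2-o(1)}$.
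It has remained unknown whether the additional error detection costs more than a constant factor in the compaction ratio.

Our purpose is to show that it does not.
In Section II we review X-codes and describe the small even configurations in tripartite packings.
In Section III we construct $6$-even-free packings with quadratically many triples and derive X-codes from them.
Section IV shows that all stopping sets on at most nine points can be avoided as well, contrary to a conjecture in \cite{SS}, and examines how much further even-freeness can be increased.
Section V lists the questions that remain open.

\section{X-Codes and Even Configurations}

We follow the terminology of \cite{FC}.
A binary vector \emph{covers} another if its support contains the support of the other.
An $(m,n,d,x)$ \emph{X-code} is a set of $n$ vectors in $\F_2^m$, called \emph{codewords}, such that the bitwise OR of $x$ codewords never covers the sum of a nonempty set of at most $d$ other codewords.
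For $x=0$ this means that no such sum is zero.
The corresponding compactor has $n$ inputs and $m$ outputs, and detects up to $d$ errors in the presence of up to $x$ Xs.
Its \emph{compaction ratio} is $n/m$.

A \emph{triple packing} of \emph{order} $v$ is a pair $(V,\mathcal{B})$, where $V$ is a set of $v$ \emph{points} and $\mathcal{B}$ is a family of $3$-subsets of $V$, called \emph{blocks}, no two of which share two points.
It has at most $v(v-1)/6$ blocks, and when equality holds it is a \emph{Steiner triple system} STS$(v)$.
A packing is \emph{tripartite} if $V$ is divided into three \emph{parts} so that every block has one point in each.

A \emph{configuration} is a nonempty subset $\mathcal{C}\subseteq\mathcal{B}$.
Its \emph{odd set} $\partial\mathcal{C}$ consists of the points lying in an odd number of its blocks, and is the support of the sum of their incidence vectors.
The configuration is \emph{even} if $\partial\mathcal{C}=\emptyset$.
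A packing is \emph{$r$-even-free} if it has no even configuration with at most $r$ blocks.
Let $ex(v,r)$ be the largest number of blocks in an $r$-even-free triple packing of order $v$.
An even configuration has an even number of blocks, so $ex(v,2j)=ex(v,2j+1)$.

For tripartite packings, even-freeness also gives strong error detection in the presence of one X.

\begin{proposition}\label{prop:code}
Let $r\geq 2$ be even.
The incidence vectors of the blocks of a tripartite $r$-even-free triple packing of order $m$ with $n$ blocks form an $(m,n,1,2)$ X-code of constant weight three that is also an $(m,n,r,1)$ X-code and an $(m,n,r+1,0)$ X-code.
\end{proposition}

\begin{IEEEproof}
Two blocks contain at most two points of a third, which gives the first assertion.
The last holds because the packing is $(r+1)$-even-free.
For the second, suppose that $\partial\mathcal{C}\subseteq B$, where $1\leq|\mathcal{C}|\leq r$ and $B$ is a block not in $\mathcal{C}$.
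In each part, the number of points of $\partial\mathcal{C}$ is at most one and has the same parity as $|\mathcal{C}|$.
If $|\mathcal{C}|$ is even, then $\mathcal{C}$ is therefore an even configuration.
If $|\mathcal{C}|$ is odd, then $\partial\mathcal{C}=B$, and $\mathcal{C}\cup\{B\}$ is an even configuration with at most $r$ blocks.
Both cases are impossible.
\end{IEEEproof}

The even configurations with at most six blocks are known to be the \emph{Pasch configuration}, the \emph{grid}, and the \emph{double triangle} \cite{FC}.
We need to know how they lie in a tripartite packing with parts $X$, $Y$, and $Z$.
Given distinct points $x_1,x_2,\ldots$ of $X$ and distinct points $p_1,p_2,\ldots$ of $Y$, write $[ij]$ for the block containing $x_i$ and $p_j$.
Write $B\sim B'$ when the blocks $B$ and $B'$ have the same point in $Z$.

\begin{lemma}\label{lem:even}
In a tripartite triple packing, the points of an even configuration with at most six blocks can be labeled so that it has one of the following forms.
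\begin{enumerate}
\item Pasch: $[11]\sim[22]$ and $[12]\sim[21]$.
\item Grid: $[23]\sim[32]$, $[12]\sim[21]$, and $[13]\sim[31]$.
\item Double triangle: $[23]\sim[32]$, $[12]\sim[31]$, and $[21]\sim[13]$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
If a point lies in at least four blocks of the configuration, these blocks have at least eight other points.
Each of them must lie in one of the at most two remaining blocks, which is impossible.
Hence every point of the configuration lies in exactly two of its blocks, and there are $2t$ blocks and $t$ points in each part for some $t\leq 3$.

The blocks define a simple $2$-regular bipartite graph between $t$ points of $X$ and $t$ points of $Y$, so $t\in\{2,3\}$.
The relation $\sim$ divides the blocks into pairs, and the two blocks of a pair differ in both $X$ and $Y$.
For $t=2$ this gives the first form.

For $t=3$ we may assume that the blocks are $[ij]$ with $i\neq j$.
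The possible partners of $[ij]$ are $[ji]$, $[jl]$, and $[li]$, where $l$ is the third index.
The three blocks $[12]$, $[23]$, and $[31]$ cannot all be paired among themselves, so one of them is paired with its reverse.
After a cyclic shift of the indices, $[23]\sim[32]$.
The partner of $[12]$ is then $[21]$ or $[31]$, which gives the second or the third form.
\end{IEEEproof}

\section{X-Compactors with Fan-Out Three}

This section has four parts.
Subsection \ref{sub:background} collects the known bounds on $ex(v,6)$.
Subsection \ref{sub:construction} contains the construction, and Subsection \ref{sub:order} extends it to all large orders.
In Subsection \ref{sub:characteristics} we compare the resulting X-codes with those from Steiner triple systems.

\subsection{Background: Bounds for $6$-Even-Free Packings}\label{sub:background}

A $5$-even-free STS$(v)$ exists for every $v\equiv 1,3\pmod 6$ other than $7$ and $13$ \cite{GGW}.
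No $6$-even-free STS$(v)$ with $v>3$ is known.
The first lower bound for packings came from choosing triples at random and deleting one from each forbidden configuration.

\begin{theorem}[\cite{FC}]\label{thm:FC}
There is a constant $c>0$ such that $ex(v,6)\geq cv^{1.8}$ for all sufficiently large $v$.
\end{theorem}

Tsunoda and Fujiwara \cite{TF} improved the constant, and Kong, Wang, and Ge \cite{KWG} gained a factor of $(\log v)^{1/5}$.
The exponent was raised recently by Kong, Shangguan, and Wang.
A \emph{triangle} is a set of three blocks that meet pairwise in three distinct points.

\begin{theorem}[\cite{KSW}]\label{thm:KSW}
There is a constant $C$ such that for all sufficiently large $v$ there exists a tripartite triple packing of order $v$ with at least $v^2\exp(-C(\log v)^{2/3})$ blocks that contains no triangle and no grid.
\end{theorem}

The Pasch configuration and the double triangle both contain triangles, so these packings are $6$-even-free.
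To our knowledge this is the best previous bound on $ex(v,6)$.
Quadratic size cannot be reached in this way, because a packing without triangles has $o(v^2)$ blocks \cite{RS}.

Each of the two even configurations with six blocks can be avoided separately at quadratic size.
The addition table of a cyclic group of odd prime order has no double triangle (see \cite{GS}).
For the grid, a problem raised by F\"uredi and Ruszink\'o \cite{FR}, Gishboliner and Shapira \cite{GS} obtained $(1/16-o(1))v^2$ blocks from the triples $(x,x+a,xa)$ over a finite field.
Solymosi \cite{Sol} improved the constant to $1/12$, and Pohoata \cite{Poh} gave a construction based on the Cayley--Bacharach theorem.
The difficulty is to avoid both configurations at once.

\subsection{A Construction in Characteristic Two}\label{sub:construction}

Let $q=2^k$ with $k$ odd, and let
\[
\Tr(u)=u+u^2+u^4+\dots+u^{2^{k-1}}
\]
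be the trace from $\F_q$ to $\F_2$.
It is additive and satisfies $\Tr(u^2)=\Tr(u)$.
Because $k$ is odd, $\Tr(1)=1$.
Hence
\begin{equation}\label{eq:trace}
\Tr(\theta^2+\theta+1)=1\quad\text{for every }\theta\in\F_q.
\end{equation}

Take as parts disjoint copies of the sets
\[
X=\F_q\setminus\{0\},\quad
Y=(\F_q\times\F_2)\setminus\{(0,1)\},\quad
Z=\F_q.
\]
For $x\in\F_q\setminus\{0\}$ and $y\in\F_q$, define the block
\begin{equation}\label{eq:block}
B(x,y)=\bigl\{\,x,\ (y,\Tr(xy)),\ x^2y+x\,\bigr\},
\end{equation}
whose points are listed in the order $X$, $Y$, $Z$.
Let $\mathcal{B}_q$ be the set of these blocks.

The equation $z=x^2y+x$ says that the points $(x^2:x:1)$, $(1:y:0)$, and $(0:z:1)$ are collinear.
These points range over a conic and two of its tangent lines.
Grids are excluded by a Vandermonde identity, and this idea is due to Gishboliner and Shapira \cite{GS}; it is also used in \cite{KSW}.
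The new ingredient is the trace in (\ref{eq:block}).
It separates the two points in which a line meets the conic, and it also destroys every double triangle.

\begin{lemma}\label{lem:packing}
The set $\mathcal{B}_q$ forms a tripartite triple packing of order $4q-2$ with $q(q-1)$ blocks.
\end{lemma}

\begin{IEEEproof}
There are $(q-1)+(2q-1)+q$ points.
The points of $B(x,y)$ in $X$ and $Y$ determine $x$ and $y$, so there are $q(q-1)$ blocks.
Its points $x\in X$ and $z\in Z$ also determine the block, since $y=(z+x)/x^2$.
Finally, suppose that two distinct blocks share their points in $Y$ and $Z$.
They are $B(x,y)$ and $B(x',y)$ with $x\neq x'$, and $(x+x')^2y=x+x'$.
Thus $(x+x')y=1$, and $\Tr(xy)+\Tr(x'y)=1$.
The points in $Y$ are then different, a contradiction.
\end{IEEEproof}

In the next two proofs we use the labeling of Lemma \ref{lem:even} and write $y_j$ for the first coordinate of $p_j$.
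Thus $[ij]=B(x_i,y_j)$, and $[ij]\sim[i'j']$ means that
\begin{equation}\label{eq:sim}
x_i^2y_j+x_{i'}^2y_{j'}=x_i+x_{i'}.
\end{equation}
The $x_i$ are distinct. We do not assume that the $y_j$ are.

\begin{lemma}\label{lem:grid}
There is no Pasch configuration and no grid in $\mathcal{B}_q$.
\end{lemma}

\begin{IEEEproof}
For a Pasch configuration, adding the two equations (\ref{eq:sim}) gives $(x_1+x_2)^2(y_1+y_2)=0$.
Hence $y_1=y_2$, and the distinct blocks $[11]$ and $[12]$ both equal $B(x_1,y_1)$, a contradiction.

For a grid, the equations are
\begin{align*}
x_2^2y_3+x_3^2y_2&=x_2+x_3,\\
x_1^2y_3+x_3^2y_1&=x_1+x_3,\\
x_1^2y_2+x_2^2y_1&=x_1+x_2.
\end{align*}
Multiply them by $x_1^2$, $x_2^2$, and $x_3^2$ respectively, and add.
Every term on the left occurs twice, so
\begin{align*}
0&=x_1^2(x_2+x_3)+x_2^2(x_1+x_3)+x_3^2(x_1+x_2)\\
&=(x_1+x_2)(x_1+x_3)(x_2+x_3).
\end{align*}
This is impossible because the $x_i$ are distinct.
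\end{IEEEproof}

\begin{lemma}\label{lem:double}
There is no double triangle in $\mathcal{B}_q$.
\end{lemma}

\begin{IEEEproof}
Suppose that there is one.
Write $a,b,c$ for $x_1,x_2,x_3$, and put $s=b+c\neq0$.
By (\ref{eq:sim}), the relations $[23]\sim[32]$, $[12]\sim[31]$, and $[21]\sim[13]$ read
\begin{align*}
b^2y_3+c^2y_2&=b+c,\\
a^2y_2+c^2y_1&=a+c,\\
b^2y_1+a^2y_3&=a+b.
\end{align*}
Multiply them by $a^2$, $c^2$, and $b^2$ respectively, and add.
The terms in $y_2$ and $y_3$ cancel, and $b^4+c^4=s^4$.
Therefore
\begin{align*}
s^4y_1&=a^2s+as^2+b^3+c^3\\
&=s\,(a^2+as+b^2+bc+c^2)\\
&=s\,\bigl((a+b)^2+(a+b)s+s^2\bigr).
\end{align*}
Dividing by $s^3$ and setting $\theta=(a+b)/s$, we find that
\[
by_1+cy_1=\theta^2+\theta+1.
\]
By (\ref{eq:trace}), $\Tr(by_1)\neq\Tr(cy_1)$.
However, the blocks $[21]=B(b,y_1)$ and $[31]=B(c,y_1)$ both contain $p_1$, so both traces equal the second coordinate of $p_1$.
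This is a contradiction.
\end{IEEEproof}

For $v=4q-2$ we have $q(q-1)=(v^2-4)/16$.
Lemmas \ref{lem:even}, \ref{lem:packing}, \ref{lem:grid}, and \ref{lem:double} now give our main result:

\begin{theorem}\label{thm:main}
For every odd positive integer $k$ there exists a tripartite $7$-even-free triple packing of order $v=2^{k+2}-2$ with $(v^2-4)/16$ blocks.
\end{theorem}

\subsection{Arbitrary Orders}\label{sub:order}

Other orders are obtained by adding or deleting points.

\begin{theorem}\label{thm:all}
For all sufficiently large $v$ there exists a tripartite $7$-even-free triple packing of order $v$ with at least $v^2/41$ blocks.
In particular,
\[
ex(v,6)=ex(v,7)=\Theta(v^2).
\]
\end{theorem}

\begin{IEEEproof}
Choose $q=2^k$ with $k$ odd and $4q\leq v<16q$.
Adding isolated points to $\mathcal{B}_q$ gives a packing of order $v$ with $b_1=(1-o(1))q^2$ blocks.

Alternatively, add two isolated points to $\mathcal{B}_{4q}$, choose $v$ of the $16q$ points uniformly at random, and keep the blocks that lie inside the chosen set.
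Some choice retains at least the expected number of blocks, which is
\[
b_2=4q(4q-1)\binom{v}{3}\Big/\binom{16q}{3}=(1-o(1))\frac{v^3}{256q}.
\]
Both packings are tripartite and $7$-even-free, and
\[
\max\{b_1,b_2\}\geq b_1^{1/3}b_2^{2/3}=(1-o(1))\,2^{-16/3}v^2.
\]
Since $2^{16/3}<41$, the lower bound follows.
The upper bound $v(v-1)/6$ holds for every packing.
\end{IEEEproof}

Applying Proposition \ref{prop:code} with $r=6$, we obtain:

\begin{theorem}\label{thm:xcode}
For all sufficiently large $m$ there exists an $(m,n,1,2)$ X-code of constant weight three with $n\geq m^2/41$ that is also an $(m,n,6,1)$ X-code and an $(m,n,7,0)$ X-code.
When $m=2^{k+2}-2$ with $k$ odd, there is an explicit such code with $n=(m^2-4)/16$.
\end{theorem}

This order of magnitude is optimal even among codes that do not come from packings, as a standard count shows.

\begin{proposition}\label{prop:upper}
Every $(m,n,4,0)$ X-code of constant weight three satisfies $n\leq m(m-1)/3$.
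\end{proposition}

\begin{IEEEproof}
Regard the codewords as triples, and let $\lambda_P$ be the number of triples containing a pair $P$.
Two triples that share a pair have a sum of weight two.
Different choices of these two triples give different sums, for otherwise a nonempty set of at most four codewords has sum zero.
Hence $\sum_P\binom{\lambda_P}{2}\leq\binom{m}{2}$.
Because $\lambda\leq1+\binom{\lambda}{2}$ for every nonnegative integer $\lambda$, we have $3n=\sum_P\lambda_P\leq 2\binom{m}{2}$.
\end{IEEEproof}

An $(m,n,d,1)$ X-code with $n>d$ is an $(m,n,d+1,0)$ X-code \cite{LM}.
Hence we have:

\begin{corollary}
The largest number of codewords in an $(m,n,d,x)$ X-code of constant weight three is $\Theta(m^2)$ when $x=1$ and $3\leq d\leq6$, and when $x=0$ and $4\leq d\leq7$.
\end{corollary}

\subsection{Characteristics of the X-Codes}\label{sub:characteristics}

Table \ref{table} lists the first few codes of practical size.
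The last column is the largest compaction ratio that a triple packing of order $m$ could have.
Our codes attain slightly more than three eighths of it.

\begin{table}[ht]
\caption{X-Codes of Constant Weight Three from $\mathcal{B}_q$}
\label{table}
\centering
\begin{tabular}{rrrrr}
\hline
$q$ & $m$ & $n$ & $n/m$ & $(m-1)/6$\\
\hline
32 & 126 & 992 & 7.87 & 20.83\\
128 & 510 & 16256 & 31.87 & 84.83\\
512 & 2046 & 261632 & 127.87 & 340.83\\
\hline
\end{tabular}
\end{table}

The codes obtained in \cite{FC} from $5$-even-free Steiner triple systems are guaranteed to detect three errors with one X and five errors with no X.
For the same fan-out and the same tolerance of two Xs, the codes here raise these numbers to six and seven.

No STS$(v)$ with $v>3$ can even guarantee the detection of four errors with one X.
Such a system contains a Pasch configuration or a configuration
\[
\{\{a,b,e\},\{c,d,e\},\{a,c,f\},\{b,d,g\}\}
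\]
(see \cite{FC}).
In the first case four codewords have sum zero.
In the second their sum is covered by the block through $f$ and $g$.

\section{Stopping Sets and Higher Even-Freeness}

We now consider two ways to strengthen $6$-even-freeness.
The first forbids more configurations on nine points, and the second forbids larger even configurations.

\subsection{Stopping Sets}

A \emph{stopping set} is a configuration in which every point that appears lies in at least two blocks.
In hypergraph theory it is called a \emph{core}.
Every STS$(v)$ with $v>3$ has a stopping set with at most seven blocks \cite{CF}.

Solymosi and Solymosi \cite{SS} proved that for every $c>0$ and all large $v$, any $cv^2$ triples on $v$ points contain a core on at most $15$ points.
They showed that cores on at most eight points can be avoided, and conjectured that $15$ can be replaced by $9$.
We show that a subpacking of $\mathcal{B}_q$ is a counterexample.

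In a tripartite packing, a \emph{hexagon} is a configuration of six blocks with two points $p,p'$ in one part and three points in each of the other parts, such that each of these six points lies in one block with $p$ and in one block with $p'$.

\begin{lemma}\label{lem:stopping}
In a tripartite triple packing, every stopping set on at most nine points contains a hexagon or an even configuration with at most six blocks.
\end{lemma}

\begin{IEEEproof}
Two blocks through a common point differ in both other parts, so the stopping set has at least two points in each part.
Suppose that it has exactly two points $p,p'$ in some part.
Each of its other points then lies in exactly two of its blocks, one through $p$ and one through $p'$.
The other two parts therefore contain the same number $t$ of its points, and $t\in\{2,3\}$.
The stopping set is a Pasch configuration if $t=2$ and a hexagon if $t=3$.

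Otherwise there are three points in each part.
View the stopping set as a partial Latin square of order three in which every row, column, and symbol is used at least twice.
If six cells are filled, the configuration is even.
If at least eight are filled, two rows are full, and they form a hexagon.

Assume that seven cells are filled.
We may arrange that the empty cells are $(2,3)$ and $(3,2)$, and that the first row is $\alpha,\beta,\gamma$.
The symbol $\alpha$ occurs again in $(2,2)$ or $(3,3)$.
If it occurs in both, deleting the cell $(1,1)$ leaves an even configuration with six blocks.
If not, by symmetry it occurs in $(2,2)$ and not in $(3,3)$.
The cells $(3,3)$, $(3,1)$, and $(2,1)$ are then forced in turn to contain $\beta$, $\gamma$, and $\beta$.
The first two rows and columns now form a Pasch configuration.
\end{IEEEproof}

\begin{theorem}\label{thm:core}
For every odd positive integer $k$ there exists a triple packing of order $v=5\cdot2^{k-1}$ with $v^2/25$ blocks that has no stopping set on nine or fewer points.
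Every stopping set in this packing has at least eight blocks.
\end{theorem}

\begin{IEEEproof}
Let $q=2^k$, and keep the blocks $B(x,y)\in\mathcal{B}_q$ for which
\begin{equation}\label{eq:keep}
\Tr(x)=1\quad\text{and}\quad\Tr(xy)=0.
\end{equation}
There are $q^2/4=v^2/25$ such blocks.
They lie on $v=5q/2$ points, namely the $q/2$ points of $X$ with trace one, the $q$ points $(y,0)$ of $Y$, and the $q$ points of $Z$.
We write $y$ for $(y,0)$.
By Theorem \ref{thm:main} and Lemma \ref{lem:stopping}, the first assertion follows once hexagons are excluded.
There are three cases, according to the part that contains only two points of the hexagon.

Suppose that these points are $x,x'\in X$, and let $\sigma$ be the sum of the three points in $Y$.
The sum of the three points in $Z$ equals both $x^2\sigma+x$ and $x'^2\sigma+x'$.
Hence $(x+x')\sigma=1$.
But $\Tr(x\sigma)=\Tr(x'\sigma)=0$ by (\ref{eq:keep}), whereas $\Tr(1)=1$.

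Suppose that they are $y,y'\in Y$, and let $\sigma$ be the sum of the three points in $X$.
The sum of the three points in $Z$ equals both $\sigma^2y+\sigma$ and $\sigma^2y'+\sigma$.
Hence $\sigma=0$.
But $\Tr(\sigma)=1$ by (\ref{eq:keep}).

Suppose that they are $z,z'\in Z$.
Let $x_1,x_2,x_3$ be the points in $X$, and put $\sigma=x_1^{-1}+x_2^{-1}+x_3^{-1}$.
The block through $x_i$ and $z$ has the point $y_i=zx_i^{-2}+x_i^{-1}$ in $Y$, and likewise for $z'$.
The sum of the three points in $Y$ thus equals both $\sigma^2z+\sigma$ and $\sigma^2z'+\sigma$, so $\sigma=0$.
But $\Tr(z/x_i)=\Tr(x_iy_i+1)=1$ for each $i$, and so $\Tr(z\sigma)=1$.

All three cases are contradictory.
Finally, a stopping set with at most seven blocks has at most three points in each part, so none exists.
\end{IEEEproof}

The conjecture of \cite{SS} would have implied the $(9,6)$ case of the Brown--Erd\H{o}s--S\'os conjecture \cite{BES}.
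Theorem \ref{thm:core} does not decide that case, since six blocks on nine points need not contain a stopping set.

\subsection{The Limit of Quadratic Growth}

It is natural to ask for the largest $r$ with $ex(v,r)=\Theta(v^2)$.
Both bounds below use the fact that in a $2t$-even-free packing, distinct configurations with at most $t$ blocks have distinct odd sets.
Indeed, their symmetric difference would otherwise be even.

The first bound is implicit in the proof of the $15$-point theorem in \cite{SS}.
We give that argument in the form needed here.
It relies on the following consequence of the triangle removal lemma \cite{RS} (see also \cite{SS}): for every $\epsilon>0$ there is a $\delta>0$ such that, for large $v$, every triple packing of order $v$ with at least $\epsilon v^2$ blocks has at least $\delta v^3$ triangles.

\begin{proposition}\label{prop:ten}
We have $ex(v,10)=o(v^2)$.
\end{proposition}

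\begin{IEEEproof}
Fix $\epsilon>0$, and take a packing of large order $v$ with at least $\epsilon v^2$ blocks.
Call the three points in the odd set of a triangle its \emph{tips}.
For an ordered pair of distinct points $p,p'$, let $t(p,p')$ count the triangles having both as tips.
Such a triangle is determined by the point in which its blocks through $p$ and $p'$ meet, so $t(p,p')\leq v$.
Since $\sum t(p,p')\geq6\delta v^3$, the Cauchy--Schwarz inequality gives at least $36\delta^2v^4$ quadruples $(p,p',T,T')$ in which $T$ and $T'$ are triangles having $p$ and $p'$ as tips.

Let $D$ and $D'$ be the blocks of $T'$ through $p$ and $p'$.
If either belongs to $T$, their common point is one of the six points of $T$.
This happens for at most $6v^3$ quadruples.
For every other quadruple, $T\cup\{D,D'\}$ has five blocks and an odd set of size at most three.
Each such configuration arises from a bounded number of quadruples, so there are $\Omega(v^4)$ of them.
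Two have the same odd set, and the packing is not $10$-even-free.
\end{IEEEproof}

The remaining case $r=8$ is tied to a well-known open problem.
Let $f(v)$ be the largest number of triples on $v$ points such that no four of them span at most seven points.
The $(7,4)$ case of the Brown--Erd\H{o}s--S\'os conjecture asserts that $f(v)=o(v^2)$.
The next proof pairs configurations with four blocks as in \cite{FC} and \cite{SS}.

\begin{proposition}\label{prop:eight}
We have $ex(v,8)\leq 8v^{1/2}f(v)^{3/4}$.
\end{proposition}

\begin{IEEEproof}
By a random partition of the points, there is a tripartite $8$-even-free packing of order $v$ with $b\geq\frac{2}{9}ex(v,8)$ blocks.
Consider four of its blocks that span at most seven points.
Four blocks through one point span nine points, so each part contains at least two of the points.
Hence two parts contain exactly two points each, and these four points each lie in exactly two of the blocks.
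The third part contains at most three points, each in at most two of the blocks.
As the configuration is not even, its odd set has exactly two points.
There are therefore at most $v^2/2$ such configurations.

Keep each block independently with probability $\rho=(b/v^2)^{1/3}$, and delete one block from each of these configurations that survives.
The expected number of remaining blocks is at least
\[
\rho b-\tfrac12\rho^4v^2=\tfrac12b^{4/3}v^{-2/3},
\]
and it is at most $f(v)$.
Thus $b\leq v^{1/2}(2f(v))^{3/4}$, and $\frac92\cdot2^{3/4}<8$.
\end{IEEEproof}

Together with Theorem \ref{thm:all}, these bounds give:

\begin{corollary}
The largest $r$ for which $ex(v,r)=\Theta(v^2)$ is $7$ or $9$.
It is $7$ if the $(7,4)$ case of the Brown--Erd\H{o}s--S\'os conjecture is true.
\end{corollary}

\section{Conclusions}

The largest $6$-even-free triple packings of order $v$ have been shown to contain $\Theta(v^2)$ blocks.
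Consequently, a compactor with fan-out three can detect six errors in the presence of one X, and seven in the absence of Xs, while its compaction ratio grows linearly with the number of outputs.
The construction is explicit, and a subpacking avoids every stopping set on at most nine points.

We have not determined the leading constant.
Our results give
\[
\frac1{16}\leq\limsup_{v\to\infty}\frac{ex(v,6)}{v^2}\leq\frac16,
\]
and a tripartite packing cannot have more than $v^2/9$ blocks.
In particular, the question in \cite{FC} of whether a $6$-even-free STS$(v)$ exists for some $v>3$ remains open.
Theorem \ref{thm:main} shows that positive density alone cannot be the obstruction.

We have also not proved unconditionally that $ex(v,8)=o(v^2)$.
By Proposition \ref{prop:eight}, a family of $8$-even-free packings of quadratic size would refute the $(7,4)$ conjecture.
We therefore expect that seven is the largest number of errors that can always be detected with fan-out three and a linear compaction ratio.

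\begin{thebibliography}{16}

\bibitem{MK}
S.~Mitra and K.~S. Kim, ``X-compact: An efficient response compaction technique,'' \emph{IEEE Trans. Comput.-Aided Design Integr. Circuits Syst.}, vol.~23, pp. 421--432, 2004.

\bibitem{LM}
S.~S. Lumetta and S.~Mitra, ``X-codes: Theory and applications of unknowable inputs,'' Univ. of Illinois at Urbana-Champaign, Tech. Rep. CRHC-03-08, 2003.

\bibitem{WH}
P.~Wohl and L.~Huisman, ``Analysis and design of optimal combinational compactors,'' in \emph{Proc. 21st IEEE VLSI Test Symp.}, 2003, pp. 101--106.

\bibitem{FC}
Y.~Fujiwara and C.~J. Colbourn, ``A combinatorial approach to X-tolerant compaction circuits,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010, arXiv:1508.00481.

\bibitem{TF}
Y.~Tsunoda and Y.~Fujiwara, ``Bounds and polynomial-time construction algorithm for X-codes of constant weight three,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018.

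\bibitem{KWG}
X.~Kong, X.~Wang, and G.~Ge, ``New bounds and constructions for constant weighted $X$-codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021, arXiv:1903.06434.

\bibitem{KSW}
X.~Kong, C.~Shangguan, and X.~Wang, ``A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem,'' arXiv:2611.05261, 2026.

\bibitem{SS}
D.~Solymosi and J.~Solymosi, ``Small cores in 3-uniform hypergraphs,'' \emph{J. Combin. Theory Ser. B}, vol.~122, 2017, arXiv:1504.01829.

\bibitem{GGW}
M.~J. Grannell, T.~S. Griggs, and C.~A. Whitehead, ``The resolution of the anti-Pasch conjecture,'' \emph{J. Combin. Des.}, vol.~8, pp. 300--309, 2000.

\bibitem{RS}
I.~Z. Ruzsa and E.~Szemer\'edi, ``Triple systems with no six points carrying three triangles,'' in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai, vol.~18, 1978, pp. 939--945.

\bibitem{GS}
L.~Gishboliner and A.~Shapira, ``Constructing dense grid-free linear $3$-graphs,'' \emph{Proc. Amer. Math. Soc.}, vol.~150, 2022, arXiv:2010.14469.

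\bibitem{FR}
Z.~F\"uredi and M.~Ruszink\'o, ``Uniform hypergraphs containing no grids,'' \emph{Adv. Math.}, vol.~240, 2013, arXiv:1103.1691.

\bibitem{Sol}
J.~Solymosi, ``On the Tur\'an number of the $G_{3\times3}$ in linear hypergraphs,'' preprint, 2025.

\bibitem{Poh}
C.~Pohoata, ``Grid-free linear hypergraphs via Cayley--Bacharach,'' arXiv:2602.14716, 2026.

\bibitem{CF}
C.~J. Colbourn and Y.~Fujiwara, ``Small stopping sets in Steiner triple systems,'' \emph{Cryptogr. Commun.}, vol.~1, pp. 31--46, 2009.

\bibitem{BES}
W.~G. Brown, P.~Erd\H{o}s, and V.~T. S\'os, ``Some extremal problems on $r$-graphs,'' in \emph{New Directions in the Theory of Graphs}. New York: Academic Press, 1973, pp. 53--63.

\end{thebibliography}

\end{document}
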